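\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
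\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}

\title{On the Chow ring of the moduli space of Horikawa surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find minimal generators, over the tautological ring, for the rational Chow ring of the moduli space of surfaces of general type with $K^2=2p_g-4$ and $p_g\geq 7$. The ring is tautological only for $p_g=7$, and in general about $p_g/12$ further generators are needed. We also present the tautological ring in a stable range, show that the top nonzero Chow group has codimension $p_g/3+O(1)$, and compute the Chow ring of the locus where the canonical model is smooth.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the rational Chow ring of the Gieseker moduli stack $\cH=\cH_p$ of \emph{Horikawa surfaces}. These are the canonical models of complex surfaces of general type on the Noether line
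\[
K^2=2p_g-4,\qquad p_g=p.
\]
We assume throughout that $p\geq 7$. With its reduced structure, $\cH$ is smooth of dimension $7p+14$.

Let $f\colon\cX\to\cH$ be the universal surface. The \emph{tautological ring} $R^*(\cH)\subset A^*(\cH)$ is the subalgebra generated by the Chern classes of the bundles $f_*\omega_f^{\otimes k}$ and by the pushforwards of all polynomials in the Chern classes of the virtual tangent bundle of $f$. It contains
\[
\kappa_i=f_*\bigl(c_1(\omega_f)^{i+2}\bigr),\qquad \lambda_i=c_i(f_*\omega_f).
\]
The canonical image of a Horikawa surface is a Hirzebruch surface. For $j$ in the set
\[
J=\{\,j\in\mathbf Z \mid 0\leq 3j<p+2,\ \ j\equiv 2-p \bmod 4\,\},
\]
let $\cN_j\subset\cH$ be the locus where this image is $\F_{(p+2-j)/2}$. It is irreducible of codimension $j$, and its general member has $j$ nodes. Let $\nu_j\in A^j(\cH)$ be the class of its closure.

\begin{maintheorem}\label{thm:A}
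The ring $R^*(\cH)$ is generated by $\kappa_1,\lambda_1,\kappa_2,\lambda_2$, and
\[
A^*(\cH)=R^*(\cH)+\sum_{j\in J}R^*(\cH)\,\nu_j .
\]
No $\nu_j$ lies in the subalgebra generated by $R^*(\cH)$ and the classes of codimension less than $j$. In particular, $A^*(\cH_p)$ is tautological if and only if $p=7$.
\end{maintheorem}

When $8$ divides $K^2$ we have $0\in J$, and $\cN_0$ is the second connected component discovered by Horikawa \cite{Hor}. Theorem \ref{thm:A} exhibits that component as the codimension zero case of a phenomenon that recurs in every fourth codimension up to about $p/3$.

The model for results of this kind is Mumford's program for $\cM_g$ \cite{Mum}. The Chow ring of $\cM_g$ is known to be tautological for $g\leq 9$ (see \cite{CL789} and the references there), and it is not tautological for $g=12$ \cite{vZ}. Looijenga proved that the tautological ring vanishes above degree $g-2$ \cite{Loo}, which recovers Diaz's bound on complete subvarieties \cite{Diaz}. Faber proved that it is nonzero in degree $g-2$ \cite{Fab}.

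Much less is known for surfaces. Chow rings have been computed for moduli of elliptic surfaces over $\PP^1$ \cite{CK}, of K3 surfaces of degree two \cite{COP}, and of pairs consisting of a degenerate plane and a quartic curve \cite{AL}. In general type, Alexeev introduced the kappa classes and computed them for Burniat and Campedelli surfaces \cite{Ale}. Di Lorenzo treated stacks of smooth complete intersections \cite{DL}, which omit the singular canonical models. The components and strata of $\cH$ go back to Horikawa; see \cite{RR,CP} for recent accounts. We know of no earlier computation of the Chow ring of $\cH$, or of any other infinite series of entire Gieseker spaces. The basic problem is the following.

\begin{question}\label{q:main}
Is the Chow ring of a given moduli space of surfaces of general type tautological? If not, what else is needed to generate it? In which degree does it end?
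\end{question}

Theorem \ref{thm:A} answers the first two parts on the Noether line. The next theorem answers the third up to an additive constant, and is the counterpart of the theorems of Looijenga, Diaz and Faber.

\begin{maintheorem}\label{thm:B}
\leavevmode
\begin{enumerate}
\item $A^k(\cH)=0$ for $k\geq p/3+27$. Hence every complete subvariety of $\cH$ has dimension less than $p/3+27$.
\item In degrees $k<(p-5)/3$ we have $R^*(\cH)=\Q[\kappa_1,\lambda_1,\kappa_2,\lambda_2]/I$, where $I$ is the explicit ideal of Section \ref{sec:ideal}, generated in degrees $8$ to $14$. In these degrees $\kappa_1^k\neq 0$.
\item $\dim A^k(\cH_p)\leq 750$ for all $k$ and $p$.
\end{enumerate}
\end{maintheorem}

We have not tried to optimize the constants. On the open substack $\cH^{\sm}$ of smooth canonically polarized surfaces, the answer is short.

\begin{maintheorem}\label{thm:C}
We have $A^*(\cH^{\sm}\setminus\cN_0)=\Q[\kappa_1]/(\kappa_1^3)$. When $8$ divides $K^2$, the remaining component has $A^*(\cH^{\sm}\cap\cN_0)=\Q$.
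\end{maintheorem}

Three tools enter the proofs.
\begin{enumerate}
\item Horikawa's description of these surfaces as double covers of scrolls \cite{Hor}.
\item Stratification by the type of the scroll, together with H.~Larson's computation of the Chow ring of the stack of vector bundles on $\PP^1$ \cite{Lar}.
\item Jet bundles, which describe the branch curves that must be excised.
\end{enumerate}
The stratification and jet bundles were used for trigonal curves by Patel and Vakil \cite{PV}. The form of the method used here, with the stack of bundles as base, is due to Canning and Larson \cite{CL}. The two non-simple singularity conditions that we excise appear for plane sextics in \cite{COP}.

The new difficulty is that our strata do not have the expected codimension. The locus $\cN_j$ lies over a stratum of codimension $(p-j)/2$ in the stack of bundles, yet it has codimension only $j$. So these loci cannot be discarded in any stable range, and Porteous' formula does not compute their classes. We show that their classes survive the excision.

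\subsection{Outline of the paper}
Section \ref{sec:prelim} realizes $\cH$ as an open substack of a stack $\cV$ of binary sextic forms over genus zero curves. Section \ref{sec:taut} identifies the tautological ring. Section \ref{sec:complement} studies the complement $\cV\setminus\cH$ and the relations that it imposes. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:chow}, and Theorem \ref{thm:C} in Section \ref{sec:smooth}.

\subsection{Notation and conventions}
The ground field is $\CC$. Chow groups have rational coefficients and are taken in the sense of \cite{EG}. They do not see nilpotents, and we give $\cH$ its reduced structure. We set $\cN_0=\emptyset$ if $0\notin J$. The bundle $\PP E$ parametrizes rank one quotients of $E$. We write
\[
d=p+2\geq 9,\qquad \delta=d/2,\qquad a_0=\lceil d/3\rceil,\qquad D=7d .
\]
Three stacks occur throughout.
\begin{enumerate}
\item[$\cB$:] Pairs $(P,E)$, with $P$ a smooth curve of genus zero and $E$ a vector bundle on $P$ of rank $2$ and degree $d$. It is smooth of dimension $-7$.
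\item[$\cV$:] Triples $(P,E,s)$, with $s$ a section of $U=\Sym^6E\otimes(\det E)^{-2}$.
\item[$Z$:] The complement of $\cH$ in $\cV$ (see Proposition \ref{prop:iso}).
\end{enumerate}
A subscript $a$ denotes the stratum where $E\cong\cO(a)\oplus\cO(b)$ with $a\leq b=d-a$. A subscript $\geq a$ denotes the union of the strata with index at least $a$; this is an open substack and a quotient stack of finite type. A superscript $+$ abbreviates the subscript $\geq a_0$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sextic curves on Hirzebruch surfaces}
Given $(P,E,s)$, put $Y=\PP E$ and $L=\cO_Y(3)\otimes(\det E)^{-1}$. Then $s$ is a section of $L^2$, and we call its zero scheme the \emph{branch curve}. Let $\cU\subset\cV$ be the open substack where this is a reduced curve with only simple (ADE) singularities.

Suppose $E=\cO(a)\oplus\cO(b)$. Let $z$ be a fiber coordinate on $Y$ vanishing on the directrix $\PP(\cO(a))$. Then $U=\bigoplus_{i=0}^6\cO(n_i)$ and
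\[
s=s_0+s_1z+\dots+s_6z^6,\qquad \deg s_i=n_i=6a-2d+i(b-a).
\]
The $n_i$ are nondecreasing, and
\[
n_0=6a-2d,\qquad n_1=4a-d,\qquad \chi(U)=7(d+1).
\]
On $\cU$ the sections $s_0$ and $s_1$ are not both zero, so $a\geq d/4$.

The stratum $\cB_a$ has codimension $h^1(\End E)=\max(0,d-2a-1)$. Hence, for $a\leq d/2$,
\begin{equation}\label{eq:codimB}
\operatorname{codim}(\cB\setminus\cB_{\geq a})=d-2a+1 .
\end{equation}
If $a\geq d/3$, then $H^1(U)=0$, so $\cV^+\to\cB^+$ is a vector bundle and $\cV^+$ is irreducible of dimension $D$. If $d/4\leq a<d/3$, then $s_0=0$ and $h^1(U)=2d-6a-1$. In every case $\cV_a\to\cB_a$ is a vector bundle, and
\begin{equation}\label{eq:codimV}
D-\dim\cV_a=h^1(\End E)-h^1(U)=
\begin{cases}
\max(0,d-2a-1)&\text{if } a\geq d/3,\\
4a-d&\text{if } d/4\leq a<d/3 .
\end{cases}
\end{equation}
All of these numbers are less than $d/3$. Those in the second line are exactly the elements of $J$.

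\begin{lemma}\label{lem:smooth}
The stack $\cU$ is smooth of pure dimension $D$, and it meets $\cV_a$ for every integer $a$ with $d/4\leq a\leq d/2$. The general branch curve in $\cV_a$ is smooth if $a\geq d/3$. Otherwise its singularities are $4a-d$ nodes.
\end{lemma}

\begin{proof}
On a smooth chart of $\cB$, represent the derived pushforward of $U$ by a map of vector bundles $U^0\to U^1$. Then $\cV$ is the zero scheme of a section of $U^1$ on the total space of $U^0$. The differential of this section at $(P,E,s)$ is surjective as soon as the map
\[
H^1(\End E)\longrightarrow H^1(U),
\]
induced by the action of $\End E$ on $s$, is surjective. Suppose $(P,E,s)\in\cU$ and $H^1(U)\neq0$. Then $H^1(U)=H^1(\cO(n_0))$ and $s_1\neq 0$. The summand $\cO(a-b)$ of $\End E$ maps to $\cO(n_0)$ by multiplication by $s_1$. This map has torsion cokernel, so it is surjective on $H^1$. Thus $\cU$ is smooth of dimension $-7+\chi(U)=D$.

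If $a\geq d/3$, then $L^2$ is globally generated and Bertini's theorem applies. Otherwise the branch curve is the union of the directrix and a member of a base point free system. The general such member is smooth, and it meets the directrix transversally at the $4a-d$ zeros of $s_1$.
\end{proof}

\subsection{Horikawa surfaces as double covers}

\begin{theorem}[Horikawa {\cite[\S1]{Hor}}]\label{thm:hor}
A minimal surface of general type with $K^2=2p_g-4$ and $p_g\geq7$ is regular. Its canonical system is base point free and defines a map of degree two onto a smooth rational normal scroll of degree $p_g-2$.
\end{theorem}

Recall also that a double cover of a smooth surface has at worst rational double points exactly when its branch curve is reduced with simple singularities \cite[III.7]{BHPV}.

\begin{proposition}\label{prop:iso}
Taking the double cover of $Y$ defined by $(L,s)$ gives an isomorphism $\cU\cong\cH$.
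\end{proposition}

\begin{proof}
The canonical bundle of the cover is the pullback of $\omega_Y\otimes L=\cO_Y(1)\otimes\omega_P$. This bundle is very ample on $Y$, because $a\geq d/4>2$. So the cover is a canonical model with $K^2=2(d-4)$ and $p_g=d-2$, and its canonical image is $Y$.

Both stacks are reduced, so it is enough to invert the construction for a family $f\colon X\to B$ over a reduced base. The sheaves $f_*\omega_f^{\otimes k}$ are locally free and commute with base change. The maps $\Sym^kf_*\omega_f\to f_*\omega_f^{\otimes k}$ have constant rank, since all the scrolls in Theorem \ref{thm:hor} have the same Hilbert function. Their images therefore define a flat family of scrolls $Y\to B$, with hyperplane bundle $M$. The map $g\colon X\to Y$ is finite and flat of degree two, since it is so on fibers.

The lines of self-intersection zero on the fibers of $Y\to B$ are the rulings. They form an open and closed part $P$ of the relative Hilbert scheme. The scheme $P$ is a smooth genus zero curve over $B$, and $Y\to P$ is a $\PP^1$-bundle. Let $E$ be the pushforward of $M\otimes\omega_{P/B}^{-1}$ to $P$, so that $Y=\PP E$.

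Write $g_*\cO_X=\cO_Y\oplus L^{-1}$. Then $g_*\omega_f=\omega_{Y/B}\oplus(\omega_{Y/B}\otimes L)$. The subbundle $M\subset g_*\omega_f$ is generated by $f_*\omega_f$, and $\omega_{Y/B}$ has no sections on fibers. Hence $M=\omega_{Y/B}\otimes L$, that is, $L=\cO_Y(3)\otimes(\det E)^{-1}$. The multiplication in $g_*\cO_X$ now gives $s$. These steps are functorial and inverse to the double cover construction.
\end{proof}

From now on we identify $\cH$ with $\cU$. For $j\in J$ we have $\cN_j=\cH_a$ with $a=(d+j)/4$, where the subscript refers to the stratum. By \eqref{eq:codimV} and Lemma \ref{lem:smooth}, $\cN_j$ is irreducible of codimension $j$. By semicontinuity,
\begin{equation}\label{eq:closure}
\overline{\cN_j}\subset\bigcup_{i\leq j}\cN_i .
\end{equation}
In particular $\cN_0$, when it exists, is a connected component, and $\cH\setminus\cN_0$ is irreducible.

\section{Larson's theorem and the tautological ring}\label{sec:taut}

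\subsection{The stack of vector bundles}
Let $\pi\colon\cP\to\cB$ be the universal curve, and let $\rho\colon\cY=\PP E\to\cB$ be the universal scroll. Pulling back along $BSL_2\to BPGL_2$ replaces each of our stacks by a $\mu_2$-gerbe over it, which does not change rational Chow groups. So we may compute as if $\cP$ were the projectivization of a rank two bundle with trivial determinant. Put
\[
\tau=c_1(T_{\cP/\cB}),\qquad v=c_1(T_{\cY/\cP}),\qquad e=c_1(E).
\]
Then $v=2c_1(\cO_{\cY}(1))-e$ and $v^2=e^2-4c_2(E)$. Define $u,y\in A^1(\cB)$ and $w,t\in A^2(\cB)$ by
\begin{equation}\label{eq:gens}
e=u+\delta\tau,\qquad \tau^2=t,\qquad v^2=w+y\tau .
\end{equation}
The ring $A^*(\cY)$ is free over $A^*(\cB)$ with basis $1,\tau,v,\tau v$, and $\rho_*$ is four times the coefficient of $\tau v$. The class of $L^2$ is $e+3v$.

\begin{theorem}[Larson \cite{Lar}]\label{thm:larson}
The ring $A^*(\cB)$ is the polynomial ring $S=\Q[u,y,w,t]$.
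\end{theorem}

Larson's generators are the coefficients of $c_1(E)$ and $c_2(E)$, together with the Chern classes of the bundle defining $\cP$. Trivializing the determinant of that bundle kills its first Chern class. The remaining generators differ from ours by a triangular substitution.

\begin{lemma}\label{lem:stratum}
The restriction $S\to A^*(\cB_a)$ is surjective, and its kernel contains
\[
q_a=y^2-(b-a)^2w+\tfrac14(b-a)^4t .
\]
Consequently $A^*(\cH_a)$ is a quotient of $S/(q_a)$.
\end{lemma}

\begin{proof}
The stratum $\cB_a$ is the classifying stack of a connected group. Its reductive quotient is $\mathbf G_m^2\times SL_2$ if $a<b$, and $GL_2\times SL_2$ if $a=b$. Write the Chern roots of $E$ as $\alpha+a\tau/2$ and $\beta+b\tau/2$. Then $A^*(\cB_a)$ is $\Q[\alpha,\beta,t]$ in the first case, and the subring symmetric in $\alpha,\beta$ in the second. Both claims about $\cB_a$ follow from
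\begin{equation}\label{eq:roots}
u=\alpha+\beta,\qquad y=(b-a)(\beta-\alpha),\qquad w=(\beta-\alpha)^2+\tfrac14(b-a)^2t .
\end{equation}
Finally, $\cH_a$ is open in a vector bundle over $\cB_a$.
\end{proof}

\subsection{The kappa and lambda classes}

\begin{proposition}\label{prop:taut}
The ring $R^*(\cH)$ is the image of $S\to A^*(\cH)$. The classes $\kappa_1,\lambda_1,\kappa_2,\lambda_2$ lift to free generators of $S$, and
\begin{equation}\label{eq:kappa}
\kappa_1=y+6(\delta-2)u .
\end{equation}
\end{proposition}

\begin{proof}
The universal surface is the zero scheme of a section of $L^2$ on the total space of $L$. So its virtual tangent bundle is the pullback of $T_\rho+L-L^2$ from $\cY$, and its structure sheaf pushes forward to $\cO\oplus L^{-1}$. The projection formula and Grothendieck--Riemann--Roch now place every tautological class in the image of $S$.

Put $m=\delta-2$. The relative canonical class is the pullback of $\frac12(v+u+m\tau)$. Applying $2\rho_*$ to its third and fourth powers gives
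\[
\kappa_1=y+6mu,\qquad \kappa_2=2(mw+m^3t+uy+3mu^2).
\]
Next, $f_*\omega_f=R\pi_*(E\otimes\omega_\pi)$, and so
\[
\operatorname{ch}(f_*\omega_f)=\pi_*\Bigl(2\exp\bigl(\tfrac12(u+(m+1)\tau)\bigr)\cosh(v/2)\,\frac{\tau/2}{\sinh(\tau/2)}\Bigr).
\]
This gives
\[
\lambda_1=\tfrac12y+(m+1)u,\qquad
\operatorname{ch}_2(f_*\omega_f)\equiv\tfrac{m+1}{12}\bigl(3w+m(m+2)t\bigr)\pmod{(u,y)}.
\]
Since $m\geq 5/2$, the classes $\kappa_1,\lambda_1$ span $\langle u,y\rangle$. Likewise $\kappa_2,\lambda_2$ span $\langle w,t\rangle$ modulo $(u,y)$, because $3m^2\neq m(m+2)$.
\end{proof}

\section{The complement of $\cH$}\label{sec:complement}

\subsection{Jet conditions}
A reduced germ of a plane curve is simple unless its equation lies in $\fm^4$, or in $I_\xi^3$ for some length two subscheme $\xi$ supported at the point \cite[II.8]{BHPV}. The second case is that of two infinitely near triple points.

Let $\cQ\to\cY$ be the $\PP^1$-bundle of such subschemes in the fibers of $\rho$, that is, of lines in $T_\rho$. Let $\eta$ be the first Chern class of the universal line, so that $(\eta-v)(\eta-\tau)=0$.

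We consider four vector bundles $\cJ$, each on a stack $\cT$ that is smooth and proper over $\cB$:
\[
\begin{array}{c|c|c|l}
\text{name}&\cT&\text{fiber of }\cJ&\text{condition on the branch curve}\\ \hline
2&\cY&L^2\otimes\cO/\fm^2&\text{a singular point}\\
4&\cY&L^2\otimes\cO/\fm^4&\text{a point of multiplicity at least four}\\
33&\cQ&L^2\otimes\cO/I_\xi^3&\text{infinitely near triple points}\\
F&\cP&U\otimes\cO/\fm^2&\text{a multiple fiber}
\end{array}
\]
In each case $s$ defines a section $\sigma$ of $\cJ$ on $\cT\times_{\cB}\cV$. Let $Z^\bullet\subset\cV$ be the image of its zero locus, where $\bullet$ stands for the name; this is closed. Let $Z^h\subset\cV$ be the closed locus where the discriminant of the binary sextic $s$ vanishes identically on $P$. A multiple component of a branch curve is either vertical or horizontal. Therefore
\begin{equation}\label{eq:Z}
Z=Z^4\cup Z^{33}\cup Z^F\cup Z^h,\qquad \cV\setminus\cH^{\sm}=Z^2 .
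\end{equation}

\begin{lemma}\label{lem:dims}
Let $d/3\leq a\leq d/2$.
\begin{enumerate}
\item $\dim (Z^h\cap\cV_a)\leq D-2d/3$.
\item $Z\cap\cV_a$ has codimension at least two in $\cV_a$.
\item If $a\geq a_0+1$, then $H^0(U)$ surjects onto every fiber of each of the four bundles $\cJ$ over $\cB_a$. For the first bundle it is enough that $a>d/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix a nonzero $\psi\in H^0(\cO(5b-5a))$. The sections $\varphi\cdot(z+\psi z^6)$ with $\varphi\in H^0(\cO(n_1))$ form a linear subspace of $H^0(U)$. It meets the closed cone $Z^h$ only at the origin. So $Z^h$ has codimension at least $n_1+1=4a-d+1$ in $\cV_a$. Adding \eqref{eq:codimV} gives at least $2a\geq2d/3$.

(2) We have $n_1\geq d/3\geq3$, so $Z^h$ has codimension at least four in $\cV_a$. Every other curve in $Z$ has a point of multiplicity at least three; note that a double fiber meets the rest of the curve. Consider the sections with $s_0=0$. Their residual factors $s_1+\dots+s_6z^5$ surject onto $\cO/\fm^3$ at every point of $Y$. Hence a triple point imposes six conditions away from the directrix, and at least three on it. The codimension is therefore at least $\min(6-2,\,3-1)=2$.

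(3) If $a\geq a_0+1$, then all $n_i\geq6$. The $s_i$ can then be prescribed modulo the sixth power of the maximal ideal of any point of $P$. Since $L^2$ has degree six on the rulings, $H^0(U)$ surjects onto $L^2\otimes\cO/\fm^6$ at every point of $Y$. This suffices, because $\fm^6\subset I_\xi^3$. If $a>d/3$, then all $n_i\geq2$, and the same argument applies to $\cO/\fm^2$.
\end{proof}

\subsection{Excision}
For each of the four conditions, let $I_\bullet\subset S$ be the pushforward of the ideal $c_{\mathrm{top}}(\cJ)\cdot A^*(\cT)$. Equivalently, $I_\bullet$ is generated by the coefficients of $c_{\mathrm{top}}(\cJ)$ in a basis of the free $S$-module $A^*(\cT)$. Put
\[
I=I_4+I_{33}+I_F .
\]
A bundle with a nowhere vanishing section has zero top Chern class. So by \eqref{eq:Z},
\begin{equation}\label{eq:vanish}
I\ \text{ maps to zero in } A^*(\cH),\qquad I_2\ \text{ maps to zero in } A^*(\cH^{\sm}).
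\end{equation}

We need a converse that remains valid where $\cV$ is singular and the evaluation maps drop rank. Write $[\cV]$ for the class of the closure of $\cV^+$, restricted to whichever open substack is under discussion.

\begin{lemma}\label{lem:excision}
Fix one of the four conditions, and integers $a\leq a'$ with $d/3\leq a'\leq d/2$. Suppose that $H^0(U)$ surjects onto every fiber of $\cJ$ over $\cB_{\geq a'}$, and that
\[
\dim\bigl(Z^\bullet\cap(\cV_{\geq a}\setminus\cV_{\geq a'})\bigr)<D-k .
\]
Then the image of $A_{D-k}(Z^\bullet\cap\cV_{\geq a})\to A_{D-k}(\cV_{\geq a})$ is contained in $I_\bullet\cap[\cV]$.
\end{lemma}

\begin{proof}
Let $W\subset\cT\times_{\cB}\cV_{\geq a}$ be the zero scheme of $\sigma$. It maps properly onto $Z^\bullet\cap\cV_{\geq a}$, so it is enough to push forward a class $x\in A_{D-k}(W)$.

Let $\theta\in A_*(W)$ be the localized top Chern class of $\sigma$, applied to the flat pullback of $[\cV]$ \cite[\S14.1]{Ful}. Let $W'$ be the part of $W$ over $\cB_{\geq a'}$. By hypothesis $W'$ is a vector bundle over an open substack of $\cT$, and $\theta$ restricts to $[W']$. So there is a class $\gamma\in A^*(\cT)$ such that $x-\gamma\cap\theta$ is supported on $W\setminus W'$.

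The image of $W\setminus W'$ in $\cV_{\geq a}$ has dimension less than $D-k$, so this difference pushes forward to zero. The class $\gamma\cap\theta$ pushes forward to $r\cap[\cV]$, where $r\in I_\bullet$ is the pushforward of $\gamma\cdot c_{\mathrm{top}}(\cJ)$.
\end{proof}

\subsection{The ideal $I$}\label{sec:ideal}
Filter each $\cJ$ by powers of $\fm$. For the condition $33$, use also that $I_\xi^3=(x^3)+x^2\fm^2+x\fm^4+\fm^6$ when $I_\xi=(x)+\fm^2$. The top Chern classes are then
\begin{align*}
\Phi_4&=\prod_{0\leq l\leq k\leq3}(e+kv-l\tau),\\
\Phi_{33}&=\prod_{k=0}^{2}\ \prod_{l=0}^{5-2k}\bigl(e+3v-k(v+\tau-\eta)-l\eta\bigr),\\
\Phi_F&=\prod_{k=-3}^{3}(e+kv)(e+kv-\tau).
\end{align*}
Thus $I$ is generated by the coefficients of these three products, after they are reduced by \eqref{eq:gens} and $(\eta-v)(\eta-\tau)=0$ to combinations of squarefree monomials in $\tau,v,\eta$. The generators of $I_4$ have degrees $8,9,9,10$. The others have degrees between $9$ and $14$.

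\begin{proposition}\label{prop:axis}
In the space $\CC^4$ with coordinates $(u,y,w,t)$, the ideals $I_4$ and $I$ both have the line $u=w=t=0$ as their zero set.
\end{proposition}

\begin{proof}
At a point of this line, $\tau$, $v$, $\eta$ and $e$ are nilpotent elements of a local algebra of length eight. Each $\Phi_\bullet$ is a product of at least ten elements of its maximal ideal, and so is zero. Hence $I$ vanishes on the line.

Conversely, take a zero of $I_4$. Then $\Phi_4=0$ in the algebra
\[
\Lambda=\CC[\tau,v]/(\tau^2-t,\ v^2-w-y\tau).
\]
Let $(\tau,v)\in\CC^2$ be a point of $\operatorname{Spec}\Lambda$. Then $(\tau,-v)$ is one too. So
\[
e+kv=l\tau,\qquad e-k'v=l'\tau
\]
for some $0\leq l\leq k\leq3$ and $0\leq l'\leq k'\leq3$. If $kk'=0$, then $e=0$. Otherwise $(k+k')e=(k'l+kl')\tau$. In either case
\begin{equation}\label{eq:interval}
u+\delta\tau=c\,\tau\qquad\text{for some real } c\in[0,3].
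\end{equation}

Suppose $t\neq0$. Apply \eqref{eq:interval} to both square roots of $t$, divide by $\tau$, and add. We get $d=2\delta\leq6$, which is false. So $t=0$, and \eqref{eq:interval} gives $u=0$.

If now $w\neq0$, then $v$ is a unit of $\Lambda$ while $\tau$ and $e$ are nilpotent. Every factor of $\Phi_4$ with $k>0$ is then a unit. So $\Phi_4$ is a unit times $e=\delta\tau$, which is nonzero in $\Lambda$. This contradiction shows that $w=0$.
\end{proof}

\begin{corollary}\label{cor:bounds}
Every graded piece of $S/I_4$ has dimension at most $250$. For each $a$, the ring $S/(I_4,q_a)$ is a quotient of a graded ring with Hilbert series
\[
h(x)=\frac{(1-x^2)(1-x^{10})^3}{(1-x)^2(1-x^2)^2}.
\]
This is a polynomial of degree $26$, and $h(1)=500$.
\end{corollary}

\begin{proof}
The degree ten part of $I_4$ has the same zero set as $I_4$. Indeed, it contains the generator of degree eight multiplied by each of $u^2,y^2,w,t$. It contains the generators of degree nine multiplied by $u$ and by $y$, and where $u=y=0$ all polynomials of odd degree vanish anyway.

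By Proposition \ref{prop:axis}, three general elements of degree ten in $I_4$ form a regular sequence. The quotient by them has Hilbert series
\[
\frac1{1-x}\cdot\frac{1-x^{10}}{1-x}\cdot\Bigl(\frac{1-x^{10}}{1-x^2}\Bigr)^2,
\]
whose coefficients are at most $10\cdot5\cdot5$. The quadric $q_a$ restricts to $y^2$ on the line $u=w=t=0$. So $q_a$ and three general elements of degree ten in $I_4$ form a regular sequence, and the quotient by these has Hilbert series $h(x)$.
\end{proof}

\section{The Chow ring of $\cH$}\label{sec:chow}

\subsection{Generators}

\begin{proposition}\label{prop:gen}
The $S$-module $A^*(\cH)$ is generated by $1$ and the classes $\nu_j$, $j\in J$.
\end{proposition}

\begin{proof}
The stack $\cH^+$ is open in a vector bundle over the open substack $\cB^+\subset\cB$. So $S\to A^*(\cH^+)$ is surjective. After subtracting a tautological class, any class on $\cH$ is therefore supported on the union of the $\cN_j$.

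Suppose a class is supported on the closed substack $\bigcup_{i\leq j}\cN_i$. By Lemma \ref{lem:stratum}, its restriction to $\cN_j$ is $r\cap[\cN_j]$ for some $r\in S$. Subtracting $r\nu_j$ leaves a class supported on $\bigcup_{i<j}\cN_i$. We conclude by descending induction.
\end{proof}

\subsection{The classes $\nu_j$}

\begin{proposition}\label{prop:nontaut}
Let $j\in J$ be positive, and put $a=(d+j)/4$. Then the class $[\cN_j]\in A^j(\cH_{\geq a})$ is not in the image of $S$.
\end{proposition}

\begin{proof}
We have $a\leq a_0-1$ and $3a_0\leq d+2$. Hence
\begin{equation}\label{eq:ineq}
j\leq 4a_0-4-d\leq d-2a_0 .
\end{equation}

We first claim that $Z\cap\cV_c$ has dimension less than $D-j$ whenever $a\leq c\leq a_0$.
\begin{itemize}
\item For $c=a$, it is a proper closed substack of the irreducible stack $\cV_a$ by Lemma \ref{lem:smooth}, and $\dim\cV_a=D-j$.
\item For $a<c<a_0$, the whole stratum has dimension at most $D-j-4$ by \eqref{eq:codimV}.
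\item For $c=a_0$, Lemma \ref{lem:dims}(2) and \eqref{eq:codimV} bound the dimension by $D-(d-2a_0+1)$. This is less than $D-j$ by \eqref{eq:ineq}.
\end{itemize}
By the claim and Lemma \ref{lem:dims}(1), $Z^h\cap\cV_{\geq a}$ has dimension less than $D-j$. By the claim and Lemma \ref{lem:dims}(3), Lemma \ref{lem:excision} applies to $Z^4$, $Z^{33}$ and $Z^F$, with $a'=a_0+1$ and $k=j$. Hence every class in $A_{D-j}(\cV_{\geq a})$ that is supported on $Z$ lies in $I\cap[\cV]$.

Now suppose that $[\cN_j]$ is in the image of $S$. On $\cH_{\geq a}$ the class $[\cV_a]$ restricts to $[\cN_j]$. Since $j>0$, the stack $\cH_{\geq a}$ is irreducible, and $[\cV]$ restricts to its fundamental class. By excision and the previous paragraph,
\[
[\cV_a]=r\cap[\cV]\quad\text{in } A_{D-j}(\cV_{\geq a})
\]
for some $r\in S$ of degree $j$.

Restrict this equation to $\cV^+$, which is disjoint from $\cV_a$. We find that $r=0$ in $A^j(\cV^+)=A^j(\cB^+)$. By \eqref{eq:codimB} and \eqref{eq:ineq}, the complement of $\cB^+$ has codimension greater than $j$. So $r=0$ in $S$, and therefore
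\[
[\cV_a]=0\quad\text{in }A_{D-j}(\cV_{\geq a}).
\]

To see that this is impossible, pass to equivariant Borel--Moore homology with rational coefficients \cite[\S2.8]{EG}. Each stratum $\cV_c$ is a vector bundle over the classifying stack of a connected linear algebraic group. So its homology vanishes in odd degrees, and its fundamental class is nonzero. By induction on the number of strata, the open substack $\cV_{\geq a+1}$ has no odd homology. The long exact sequence of the closed substack $\cV_a\subset\cV_{\geq a}$ then shows that
\[
H^{BM}_{2(D-j)}(\cV_a)\longrightarrow H^{BM}_{2(D-j)}(\cV_{\geq a})
\]
is injective. So $[\cV_a]$ has nonzero homology class, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The statements about generation are Propositions \ref{prop:taut} and \ref{prop:gen}. The class $\nu_0$, when it exists, is a nontrivial idempotent and so does not lie in $R^0(\cH)=\Q$.

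Let $j>0$ and $a=(d+j)/4$. By Proposition \ref{prop:gen}, the subalgebra generated by $R^*(\cH)$ and the classes of codimension less than $j$ is generated by $R^*(\cH)$ and the $\nu_i$ with $i<j$. By \eqref{eq:closure}, these $\nu_i$ vanish on $\cH_{\geq a}$. So the subalgebra restricts into the image of $S$ in $A^*(\cH_{\geq a})$. By Proposition \ref{prop:nontaut}, it does not contain $\nu_j$.

Finally, $J$ is empty for $p=7$. It is nonempty for $p\geq8$, because then $3j<p+2$ for every $j\in\{0,1,2,3\}$.
\end{proof}

\begin{corollary}
The group $A^1(\cH\setminus\cN_0)$ has basis $\kappa_1,\lambda_1,\nu_1$ if $p\equiv1\bmod4$, and basis $\kappa_1,\lambda_1$ otherwise.
\end{corollary}

\begin{proof}
By \eqref{eq:codimB} and Lemma \ref{lem:dims}(2), $S\to A^*(\cH^+)$ is an isomorphism in degree one. Now apply Theorem \ref{thm:A}.
\end{proof}

\subsection{Vanishing and nonvanishing}

\begin{proof}[Proof of Theorem \ref{thm:B}]
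(1) By Lemma \ref{lem:stratum} and \eqref{eq:vanish}, the Chow ring of each stratum $\cH_a$ is a quotient of $S/(I_4,q_a)$. By Corollary \ref{cor:bounds}, it vanishes above degree $26$. Each stratum has codimension less than $d/3$. By excision, $A^k(\cH)=0$ for $k\geq d/3+26$, and in particular for $k\geq p/3+27$.

The coarse space of $\cH$ is quasi-projective \cite{Gie}. The $k$th power of an ample class has positive degree on a complete subvariety of dimension $k$. So such a subvariety can exist only if $A^k(\cH)\neq0$.

(2) By \eqref{eq:vanish} and Proposition \ref{prop:taut}, $S/I$ surjects onto $R^*(\cH)$. Let $r\in S$ have degree $k<(p-5)/3$ and map to zero. Put $a=a_0+1$. By \eqref{eq:codimB}, the complement of $\cB_{\geq a}$ has codimension
\[
d-2a_0-1\geq(d-7)/3=(p-5)/3>k.
\]
So $S\to A^*(\cV_{\geq a})$ is an isomorphism in degree $k$. By excision, the image of $r$ is supported on $Z$. The locus $Z^h$ contributes nothing, by Lemma \ref{lem:dims}(1). Lemma \ref{lem:excision} with $a'=a$ now gives $r\in I$. This proves the presentation.

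By \eqref{eq:kappa}, $\kappa_1$ restricts to $y$ on the line of Proposition \ref{prop:axis}. Hence no power of $\kappa_1$ lies in $I$.

(3) The ring $A^*(\cH^+)$ is a quotient of $S/I_4$. Excision and Corollary \ref{cor:bounds} give
\[
\dim A^k(\cH)\leq\dim A^k(\cH^+)+\sum_{j\in J}\dim A^{k-j}(\cN_j)\leq250+h(1)=750 .\qedhere
\]
\end{proof}

\section{The Chow ring of $\cH^{\sm}$}\label{sec:smooth}

\begin{lemma}\label{lem:I2}
We have $S/I_2=\Q[u]/(u^3)$. In this ring $18y=-(16\delta-5)u$, and $\kappa_1$ is a nonzero multiple of $u$.
\end{lemma}

\begin{proof}
The top Chern class of the bundle of first order jets is
\[
(e+3v)(e+2v)(e+3v-\tau)=\bigl(e^2(e-\tau)+v^2(21e-6\tau)\bigr)+v\bigl(8e^2-5e\tau+18v^2\bigr).
\]
Substitute \eqref{eq:gens}. The coefficients of $\tau v$, $v$, $\tau$ and $1$ are
\begin{gather*}
18y+(16\delta-5)u,\qquad 18w+8u^2+\delta(8\delta-5)t,\\
(3\delta-1)u^2+\delta^2(\delta-1)t+(21\delta-6)w+21uy,\\
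u^3+(3\delta^2-2\delta)ut+21uw+(21\delta-6)yt .
\end{gather*}
Use the first two to eliminate $y$ and $w$. Up to nonzero scalars, the other two become
\[
3(10\delta-3)u^2+\delta(2\delta-1)(5\delta-2)\,t,\qquad
5u^3+(15\delta^2-9\delta+1)\,ut .
\]
The first of these eliminates $t$. The second is then a nonzero multiple of
\[
(400\delta^3-360\delta^2+101\delta-9)\,u^3 ,
\]
and the coefficient is positive because $\delta\geq9/2$. Finally, \eqref{eq:kappa} gives $18\kappa_1=(92\delta-211)u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
A branch curve in $\cN_j$ is singular over each zero of $s_1$. So $\cH^{\sm}$ misses $\cN_j$ for $j>0$, and $\cH^{\sm}\setminus\cN_0=\cV^+\setminus Z^2$. By \eqref{eq:vanish} and Lemma \ref{lem:I2}, its Chow ring is a quotient of $S/I_2=\Q[\kappa_1]/(\kappa_1^3)$. We must show that there is no further relation in degrees $k\leq2$.

By \eqref{eq:codimB}, the complement of $\cB^+$ has codimension $d-2a_0+1\geq(d-1)/3>2$. So $S\to A^*(\cV^+)$ is an isomorphism in these degrees. Apply Lemma \ref{lem:excision} to $Z^2$, with $a=a_0$ and $a'=\lfloor d/3\rfloor+1$. The surjectivity hypothesis is Lemma \ref{lem:dims}(3). The dimension hypothesis is vacuous unless $3$ divides $d$. In that case $\cV_{a_0}$ has codimension $d/3-1\geq2$, and its general branch curve is smooth by Lemma \ref{lem:smooth}. So $Z^2\cap\cV_{a_0}$ has dimension at most $D-3$, as required. Hence all relations of degree at most two lie in $I_2$.

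Now let $b=3a$, so that $b-a=\delta$. By Lemma \ref{lem:stratum}, $A^*(\cH^{\sm}\cap\cN_0)$ is again a quotient of $S/I_2$. On $\cN_0$ the coefficient $s_1$ is a nowhere vanishing section of a line bundle of class $5\alpha+\beta-2(\alpha+\beta)$. So $\beta=3\alpha$, and \eqref{eq:roots} gives $y=\delta u/2$. Comparing with Lemma \ref{lem:I2}, we get $(25\delta-5)u=0$. Thus $u=0$, and the ring is $\Q$.
\end{proof}

\section{Further directions}

\subsection{Relations and complete subvarieties}
We have not determined the relations that involve the classes $\nu_j$, nor the tautological relations in the bounded range of degrees left open by Theorem \ref{thm:B}. A first step would be a formula for the products $\nu_i\nu_j$.

By Theorem \ref{thm:C}, a complete subvariety of $\cH^{\sm}$ has dimension at most two, and one in $\cH^{\sm}\cap\cN_0$ is a point. Once rational double points are allowed, the nonvanishing of $\kappa_1^k$ leaves room for complete subvarieties of dimension about $p/3$. We do not know whether their maximal dimension is unbounded as $p$ grows.

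\subsection{Beyond the Noether line}
For $p\leq6$ the canonical image can be a plane, a Veronese surface or a cone, and these cases need a separate treatment. Just above the Noether line, surfaces of large geometric genus still carry genus two pencils, but the relative canonical image is no longer a $\PP^1$-bundle. It would be interesting to answer Question \ref{q:main} there, and to see whether strata of excess dimension again account for all the non-tautological classes.

\end{document}
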